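\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\gr{\otimes}
\def\PP{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Global generation of adjoint bundles]{Ample vector bundles and global generation of adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an ample and globally generated vector bundle on a projective manifold $X$ of dimension $n$. We prove that $K_X\gr\det E$ is globally generated as soon as the rank of $E$ is at least $n+1$, and this bound is optimal. The proof uses an $L^2$-estimate on the product of $\PP(E)$ with a ball, together with a symmetry that forces the worst singularities of the weight to appear over the diagonal. It needs assumptions on $E$ at one point only. It also applies to the bundles $S^kE\gr\det E$ and to twists that are semipositive in the sense of Nakano.
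\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq1$ and let $E$ be a holomorphic vector bundle of rank $r$ on $X$. Write $\pi:P=\PP(E)\to X$ for the bundle of lines in $E^*$ and $P_x$ for its fibers. The direct image of $K_P\gr O(r+k)$ is
$$
K_X\gr S^kE\gr\det E,\qquad k\geq 0 .
$$
When $E$ is ample, Berndtsson \cite{B} used this description to show that $S^kE\gr\det E$ is Nakano positive, so these bundles have no higher cohomology. Here we ask when they have sections that do not vanish at a given point. The basic case is $k=0$, and for it we have the following answer.

\begin{thm}\label{main}
If $E$ is ample and globally generated and $r\geq n+1$, then $K_X\gr\det E$ is globally generated.
\end{thm}

The bundle $O(1)^{\oplus n}$ on $\PP^n$ shows that the bound on $r$ cannot be lowered.

Theorem \ref{main} follows from a statement that concerns one point at a time. A space $V$ of global sections of $E$ is also a space of sections of $O(1)$. It defines a map $f$, from the open subset of $P$ where these sections have no common zero, to the projective space $M$ of lines in $V^*$. We say that $V$ is {\it finite at} $x$ if $V$ generates $E_x$ and every point of $P_x$ is isolated in its fiber under $f$. If $E$ is ample and generated by $V$, this holds at all points.

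\begin{thm}\label{local}
Suppose that $E$ has a space of sections which is finite at $x$. Let $F$ be a vector bundle with a smooth, Nakano semipositive metric. Let $A$ be a line bundle with a possibly singular metric $e^{-\psi}$, such that $i\ddbar\psi\geq0$ and $e^{-\psi}$ is integrable near $x$. Let $k\geq0$, and assume one of the following.
\begin{enumerate}
\item[(a)] $r+k\geq n+1$.
\item[(b)] $r+k\geq n$, and either $F$ is Nakano positive or $i\ddbar\psi$ dominates a K\"ahler form.
\end{enumerate}
Then
$$
K_X\gr S^kE\gr\det E\gr A\gr F
$$
has a global section that does not vanish at $x$. If $k=0$, it is generated at $x$ by its global sections.
\end{thm}

Combining case (b) with the theorem of Berndtsson gives a result in which one of the two bundles need not have any sections.

\begin{thm}\label{twist}
Let $E$ be ample and globally generated of rank $r\geq n$, and let $W$ be any ample vector bundle on $X$. Then
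$$
K_X\gr\det E\gr S^mW\gr\det W
$$
is globally generated for every $m\geq0$.
\end{thm}

The bundle $K_X\gr\det E$ is the central object in the adjunction theory of vector bundles. By Mori theory it is nef when $E$ is ample of rank at least $n+1$; see \cite{W} and \cite{YZ} for this and finer results. The question of when it is globally generated, for $E$ ample and globally generated, was answered on surfaces by Lanteri and Maeda \cite{LM}. For adjunction in higher dimensions, in particular for very ample bundles, see \cite{ABW} and \cite{LPS}. When $E=L^{\oplus r}$, Theorem \ref{main} is the classical consequence of Kodaira vanishing and Castelnuovo--Mumford regularity. That statement has two natural extensions. One can drop global generation of $L$, which gives Fujita's freeness conjecture, recently proved in \cite{OF}. Or one can drop the splitting, which gives Theorem \ref{main}. One cannot drop both (see Section 5). The first extension does not give the second, since $\det E$ need not be a multiple of any other line bundle. Note also that an ample bundle may fail to have a Griffiths positive metric, \cite{DX}, \cite{OG}. We use only metrics on $O(1)$.

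To see the difficulty, consider the sections in $V$ that vanish at $x$. If $f$ is an embedding they cut out exactly the fiber $P_x$, which has codimension $n$, and Nadel's vanishing theorem applies at once. If $f$ is merely finite, they cut out the preimage of the linear space $f(P_x)$. This set has other components, which may meet $P_x$, dominate $X$ and be very singular. The locus where the corresponding weight first ceases to be integrable can then stretch away from $P_x$.

We get around this by letting the point move. Replace $x$ by a variable $z$, and measure the integrability of the weight in $p\in P$ and $z$ jointly. This amounts to counting pairs of points of $P$ with nearby images under $f$, which is a symmetric problem. Since $f$ is finite, the Cauchy--Schwarz inequality shows that a fixed proportion of these pairs are close to each other already in $P$. Hence an arbitrarily small extra pole along $\pi(p)=z$ lowers the threshold of integrability. Near $P_x\times\{x\}$ we obtain a weight that is nonintegrable only over the diagonal, and a single $\dbar$-equation finishes the proof.

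Singular metrics with a moving pole were used by Angehrn and Siu \cite{AS} and, in the form of divisors, by Ein, K\"uchle and Lazarsfeld \cite{EKL}. Isolating a center by a small perturbation is a standard device, see \cite{K}. Integrability properties of direct images of measures are studied, with other aims, in \cite{GHS}. The new step here is Proposition \ref{diag}.

Two related problems are not solved in this paper. On surfaces, Lanteri and Maeda also treat rank $r=n$ without any twist, where $(\PP^2,O(1)^{\oplus2})$ is the only exception, and they determine when $K_X\gr\det E$ is very ample. In rank $n$ our method needs the positive twist in (b), and it does not separate points or tangent vectors.

\section{Singular metrics on bundles of projective spaces}

In this section and the next two, $V$ is a space of sections of $E$ which is finite at $x$. Since
\begin{equation}\label{can}
K_P\gr O(r+k)=\pi^*(K_X\gr\det E)\gr O(k),
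\end{equation}
sections of the bundle in Theorem \ref{local} are the same thing as sections over $P$ of
$$
\mathcal G=K_P\gr O(r+k)\gr\pi^*(A\gr F).
$$
We need two metrics on $O(1)$. The first supplies strict positivity. If $E$ is ample, any smooth positive metric will do and the next lemma can be skipped.

\begin{lma}\label{big}
There is a possibly singular metric $e^{-\phi_0}$ on $O(1)$, smooth near $P_x$, such that $i\ddbar\phi_0\geq\omega_P$ for some K\"ahler form $\omega_P$ on $P$.
\end{lma}

\begin{proof}
Let $\tau:\tilde P\to P$ be the normalized graph of $f$, and let $\tilde f:\tilde P\to M$ be the induced morphism. Then $\tau$ is an isomorphism near $P_x$, and $\tilde f^*O(1)=\tau^*O(1)\gr O(-Z)$ for an effective divisor $Z$ disjoint from $P_x$. Let $\tilde f=h\circ g$ be the Stein factorization, with $h$ finite. The fiber of $g$ through a point of $P_x$ is that point alone, so $g$ is an isomorphism over a neighbourhood of $g(P_x)$.

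Let $H$ be an ample line bundle on $P$, with a smooth positive metric $e^{-\phi_H}$. Since $h^*O(1)$ is ample, $g_*\tau^*H^{-1}\gr h^*O(m)$ is globally generated for large $m$. Its sections give sections $t_j$ of $O(m)\gr H^{-1}$ on $P$ with no common zero on $P_x$. Take $m\phi_0=\log\sum|t_j|^2+\phi_H$.
\end{proof}

Finiteness at a point is an open condition. We may therefore choose coordinates $y$ centered at $x$, with balls $U_\rho=\{|y|<\rho\}$, so that $V$ is finite at every point of $\overline U_3$ and $\phi_0$ is smooth near $\pi^{-1}(\overline U_3)$.

Fix a hermitian norm on $V$, and give $M$ the distance
$$
d([\lambda],[\lambda'])=\frac{|\lambda\wedge\lambda'|}{|\lambda||\lambda'|}\leq1 .
$$
For $z\in U_3$, the map $f$ identifies $P_z$ with a linear subspace of $M$ of dimension $r-1$. Let $\sigma_z$ be the unitarily invariant probability measure on this subspace, regarded as a measure on $P_z$. A ball of radius $t\leq1$ in the subspace has measure $t^{2r-2}$. For $p\in\pi^{-1}(U_3)$ put
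$$
D(p,z)=d\big(f(p),f(P_z)\big).
$$
By the triangle inequality we have, for $0<t\leq 1$,
\begin{equation}\label{lower}
\sigma_z\{q:\ d(f(p),f(q))\leq2t\}\geq t^{2r-2}\qquad\text{if }D(p,z)\leq t,
\end{equation}
and for all $t>0$
\begin{equation}\label{upper}
\sigma_z\{q:\ d(f(p),f(q))\leq t\}\leq
\begin{cases}(2t)^{2r-2}&\text{if }D(p,z)\leq t,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Since $f(P_z)$ depends smoothly on $z$, we also have
\begin{equation}\label{lip}
D(p,z)\leq C|\pi(p)-z|\qquad\text{for }\pi(p),z\in U_1 .
\end{equation}

The second metric depends on $z$. The kernels of the evaluation maps $V\to E_z$ form a holomorphic vector bundle over $U_3$. Its rank is positive, since otherwise $M$ would have smaller dimension than $P$. Choose a holomorphic frame $s_1(z),\dots,s_l(z)$ for it. Each $s_j(z)$ is a global section of $O(1)$, so
$$
\phi_1(p,z)=\log\sum_j|s_j(z)(p)|^2
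$$
defines a singular metric on the pullback of $O(1)$ to $P\times U_3$. It is plurisubharmonic in $(p,z)$ jointly. The norm of the restriction of $\lambda\in V^*$ to the kernel of $V\to E_z$ equals the distance from $\lambda$ to $E_z^*$. Therefore
\begin{equation}\label{comp}
\phi_1-\phi_0=\log D^2+O(1)\qquad\text{on }\pi^{-1}(U_1)\times U_1 .
\end{equation}

Finally we recall the $L^2$-existence theorem, in the form given by Demailly, \cite[Th\'eor\`eme 5.1]{D}. Let $(\Omega,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $N$. Let $F$ be a vector bundle on $\Omega$ with a smooth metric, and let $L$ be a line bundle with a possibly singular metric $e^{-\Phi}$. Suppose that, for some smooth real $(1,1)$-form $\theta$ and some $a>0$,
\begin{equation}\label{curv}
i\Theta^F\geq\theta\gr\mathrm{Id}\ \text{ in the sense of Nakano},\qquad\theta+i\ddbar\Phi\geq a\,\omega .
\end{equation}
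Then every $\dbar$-closed $(N,1)$-form $v$ with values in $L\gr F$ and $\int|v|^2e^{-\Phi}<\infty$ can be written $v=\dbar u$, with $\int|u|^2e^{-\Phi}<\infty$.

\section{Integrability near the diagonal}

The finiteness of $f$ enters through the following lemma. It says that the preimage of a small ball consists of a bounded number of pieces with small projections to $X$.

\begin{lma}\label{cover}
There are positive constants $N_0$, $C_1$ and $\delta$ with the following property. If $S\subset M$ is a closed ball of radius $3t$, where $0<t\leq1$, then $f^{-1}(S)\cap\pi^{-1}(\overline U_1)$ is a disjoint union of at most $N_0$ Borel sets, each of whose images under $\pi$ has diameter at most $C_1t^\delta$.
\end{lma}

\begin{proof}
By compactness it suffices to prove this with $\pi^{-1}(\overline U_1)$ replaced by a small neighbourhood $Q$ of any one of its points $p_0$. Since $p_0$ is isolated in its fiber, the local ring of $P$ at $p_0$ is a finite module over the local ring of $M$ at $f(p_0)$. Each coordinate $y_j\circ\pi$ therefore satisfies an equation
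$$
R_j\big(f(p),y_j(\pi(p))\big)=0,\qquad p\in Q,
$$
where $R_j(w,T)$ is a monic polynomial in $T$ whose coefficients are holomorphic near $f(p_0)$. We may assume that all the $R_j$ have the same degree $m$, and that their coefficients are Lipschitz on $f(Q)$.

If $Q\cap f^{-1}(S)$ is not empty, fix a point $p_1$ in it. Any other point $p$ of this set satisfies
$$
\big|R_j\big(f(p_1),y_j(\pi(p))\big)\big|\leq Ct .
$$
So $y_j(\pi(p))$ lies within distance $(Ct)^{1/m}$ of one of the $m$ roots of $R_j(f(p_1),\cdot)$. Sorting the points $p$ according to these roots, for $j=1,\dots,n$, gives at most $m^n$ sets of the required kind.
\end{proof}

Given a finite positive measure $\mu$ on $U_1$, let $\nu=\int\sigma_y\,d\mu(y)$ be its lift to $\pi^{-1}(U_1)$. It is essential in the next statement that the same measure $\mu$ is used in both variables, and that $\delta$ does not depend on $\mu$.

\begin{prop}\label{diag}
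Let $\gamma\geq0$ and $\epsilon>0$, and suppose that
$$
J=\iint D(p,z)^{-2\gamma}\,|\pi(p)-z|^{-2\epsilon}\,d\nu(p)\,d\mu(z)<\infty .
$$
Then
$$
\iint D(p,z)^{-2\gamma'}\,d\nu(p)\,d\mu(z)<\infty\qquad\text{for }0\leq\gamma'<\gamma+\delta\epsilon .
$$
\end{prop}

\begin{proof}
For $0<t\leq1$ let $m(t)=(\nu\times\mu)\{D\leq t\}$. Integrating \eqref{lower}, we get
$$
t^{2r-2}m(t)\leq(\nu\times\nu)\{(p,q):\ d(f(p),f(q))\leq2t\}.
$$
Choose a maximal set of points of $M$ with mutual distances at least $t$, and let $S_\alpha$ be the closed balls of radius $3t$ around them. Two points of $M$ at distance at most $2t$ lie in a common $S_\alpha$. By comparison of volumes, no point lies in more than $N_1$ of the $S_\alpha$, where $N_1$ depends only on $\dim M$.

Split $f^{-1}(S_\alpha)\cap\pi^{-1}(U_1)$ into sets $Q_{\alpha i}$ as in Lemma \ref{cover}. The Cauchy--Schwarz inequality gives
$$
t^{2r-2}m(t)\leq\sum_\alpha\Big(\sum_i\nu(Q_{\alpha i})\Big)^2\leq N_0\sum_{\alpha,i}(\nu\times\nu)(Q_{\alpha i}\times Q_{\alpha i}).
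$$
Each product $Q_{\alpha i}\times Q_{\alpha i}$ is contained in
$$
\Sigma=\{(p,q):\ d(f(p),f(q))\leq6t,\ |\pi(p)-\pi(q)|\leq C_1t^\delta\},
$$
and no pair belongs to more than $N_1$ of these products. Hence
$$
t^{2r-2}m(t)\leq N_0N_1\,(\nu\times\nu)(\Sigma).
$$
Now integrate first over $q\in P_z$. By \eqref{upper} and Chebyshev's inequality,
\begin{align*}
(\nu\times\nu)(\Sigma)&\leq(12t)^{2r-2}\,(\nu\times\mu)\{D(p,z)\leq6t,\ |\pi(p)-z|\leq C_1t^\delta\}\\
&\leq(12t)^{2r-2}\,(6t)^{2\gamma}\,(C_1t^\delta)^{2\epsilon}\,J .
\end{align*}
It follows that $m(t)\leq Ct^{2(\gamma+\delta\epsilon)}$. In particular $\{D=0\}$ has measure zero, and summation over the sets $\{2^{-j-1}<D\leq2^{-j}\}$ proves the proposition.
\end{proof}

\section{The proof of Theorem 1.2}

After shrinking the coordinate ball and rescaling, we may assume that $A$ is trivialized over $U_3$. Then $\psi$ is a plurisubharmonic function there, and we may assume that $e^{-\psi}$ is integrable on $U_3$. Let $\mu$ be $e^{-\psi}$ times Lebesgue measure on $U_1$. Then $\nu$ is $e^{-\psi\circ\pi}$ times a smooth positive volume form.

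\smallskip
{\it The pole along the diagonal.} Choose a K\"ahler form $\omega_X$ on $X$ so small that $\pi^*\omega_X\leq\omega_P$. In case (b) we also require that $i\Theta^F\geq\omega_X\gr\mathrm{Id}$ in the sense of Nakano, or that $i\ddbar\psi\geq\omega_X$. Let $\eta$ be a smooth function with compact support in $U_3$ and equal to $1$ on $U_2$, and put
$$
g(y,z)=\eta(y)\log|y-z|^2,\qquad(y,z)\in X\times U_1 .
$$
This function is plurisubharmonic on $U_2\times U_1$, and it extends smoothly to a neighbourhood of the compact set $(X\setminus U_2)\times\overline U_1$. We can therefore fix $\epsilon>0$ such that
\begin{equation}\label{eps}
\epsilon\, i\ddbar g\geq-\tfrac12\big(\omega_X+i\ddbar|z|^2\big).
\end{equation}

\smallskip
{\it The exponent.} For $\gamma\geq0$ and $0<\rho\leq1$ let
$$
I(\gamma,\rho)=\int_{U_\rho}\int_{\pi^{-1}(U_\rho)}D(p,z)^{-2\gamma}\,d\nu(p)\,d\mu(z).
$$
This is increasing in both arguments, and it is finite for $\gamma=0$. Let $c$ be the supremum of those $\gamma$ for which $I(\gamma,\rho)$ is finite for some $\rho$. Since $\psi$ is bounded from above on $U_1$, \eqref{lip} shows that $I(n,\rho)=\infty$ for all $\rho$. Thus $0\leq c\leq n$. Put
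$$
\gamma=\max(0,\,c-\delta\epsilon/2),
$$
so that $\gamma<n$ and $c<\gamma+\delta\epsilon$. As either $\gamma<c$ or $\gamma=0$, we can fix $\rho$ with
\begin{equation}\label{fin}
I(\gamma,\rho)<\infty .
\end{equation}

We claim that there is a point $p_0\in P_x$ such that
\begin{equation}\label{inf}
D^{-2\gamma}|\pi(p)-z|^{-2\epsilon}\ \text{ is not $(\nu\times\mu)$-integrable near }(p_0,x).
\end{equation}
Otherwise, since $P_x$ is compact, this function would be integrable over $\pi^{-1}(U_{\rho'})\times U_{\rho'}$ for some $\rho'>0$. Proposition \ref{diag}, applied to the restriction of $\mu$ to $U_{\rho'}$, would then give $I(\gamma',\rho')<\infty$ for some $\gamma'>c$. This contradicts the definition of $c$.

\smallskip
{\it The $\dbar$-equation.} Let $\Omega=P\times U_{\rho/4}$, with the K\"ahler form $\omega=\omega_P+i\ddbar|z|^2$. This manifold is weakly pseudoconvex. On the pullback to $\Omega$ of $O(r+k)\gr\pi^*A$ consider the weight
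$$
\Phi=\gamma\phi_1(p,z)+(r+k-\gamma)\phi_0(p)+\psi(\pi(p))+\psi(z)+\epsilon g(\pi(p),z)+|z|^2 .
$$
Here $\psi(\pi(p))$ stands for the metric of $A$, whereas $\psi(z)$ is a function on the ball. The first term is omitted if $\gamma=0$. By Lemma \ref{big} and \eqref{eps},
$$
i\ddbar\Phi\geq(r+k-\gamma)\,\omega_P+\pi^*\big(i\ddbar\psi-\tfrac12\omega_X\big)+\tfrac12i\ddbar|z|^2 .
$$
In case (a) we have $r+k-\gamma>1$, so \eqref{curv} holds for the pullback of $F$, with $\theta=0$. In case (b) we have $r+k-\gamma>0$. Then \eqref{curv} holds with $\theta=0$ if $i\ddbar\psi\geq\omega_X$, and with $\theta=\pi^*\omega_X$ if $i\Theta^F\geq\omega_X\gr\mathrm{Id}$.

By \eqref{comp}, on $\pi^{-1}(U_\rho)\times U_{\rho/4}$ the metric $e^{-\Phi}$ is comparable to a smooth metric multiplied by
\begin{equation}\label{weight}
D(p,z)^{-2\gamma}\,|\pi(p)-z|^{-2\epsilon}\,e^{-\psi(\pi(p))-\psi(z)} .
\end{equation}

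Let $e_0$ be any vector in the fiber of $\mathcal G$ at $p_0$. By \eqref{can}, and since $k\geq0$, there is a holomorphic section $e$ of $\mathcal G$ over $\pi^{-1}(U_3)$ with $e(p_0)=e_0$. Let $\chi$ be a smooth function on $X$ with compact support in $U_\rho$ and equal to $1$ on $U_{\rho/2}$. After multiplication by $dz_1\wedge\dots\wedge dz_n$, we may regard $(\chi\circ\pi)e$ as a form of bidegree $(\dim\Omega,0)$ on $\Omega$, with values in $O(r+k)\gr\pi^*(A\gr F)$. Put
$$
v=\dbar\big((\chi\circ\pi)e\big).
$$
On the support of $v$ we have $|\pi(p)-z|\geq\rho/4$. Hence \eqref{fin} and \eqref{weight} show that $\int|v|^2e^{-\Phi}<\infty$. By the $L^2$-existence theorem we can solve $\dbar u=v$ with $\int|u|^2e^{-\Phi}<\infty$.

Near $(p_0,x)$ the form $v$ vanishes, so $u$ is holomorphic there. By \eqref{inf} and \eqref{weight} it must vanish at $(p_0,x)$. Therefore
$$
s=(\chi\circ\pi)e-u
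$$
is holomorphic on $\Omega$, and its restriction to $z=x$ is a global section of $\mathcal G$ on $P$ with value $e_0$ at $p_0$.

If $e_0\neq0$, this section is not identically zero on $P_x$, so the corresponding section on $X$ does not vanish at $x$. If $k=0$, then $\mathcal G$ is the pullback of $K_X\gr\det E\gr A\gr F$, and the value of the section at $x$ is the arbitrary vector $e_0$. This proves Theorem \ref{local}.

\section{Ample bundles}

Suppose that $E$ is ample and generated by $V$. Then $f$ is defined on all of $P$, and it contracts no curve because $f^*O(1)$ is ample. So $V$ is finite at every point. Theorem \ref{main} is now case (a) of Theorem \ref{local}, with $k=0$ and with $A$ and $F$ trivial.

If $W$ is ample, then $S^mW\gr\det W$ has a smooth Nakano positive metric for every $m\geq0$, by \cite[Theorem 5.1]{B}. Taking this bundle as $F$ in case (b) gives Theorem \ref{twist}.

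Applying Theorem \ref{main} to a direct sum, we obtain:

\begin{cor}
If $E_1,\dots,E_j$ are ample and globally generated, and their ranks add up to at least $n+1$, then $K_X\gr\det E_1\gr\dots\gr\det E_j$ is globally generated. In particular, if $E$ is ample and globally generated of rank $r$, then $K_X\gr(\det E)^m$ is globally generated whenever $mr\geq n+1$.
\end{cor}

There is also a dual form of the theorem, in which ampleness is not mentioned.

\begin{cor}
Let $G$ be a vector bundle generated by a space of sections $T$, with $\dim T\geq\operatorname{rank}G+n+1$. If every nonzero section in $T$ that vanishes at $x$ has an isolated zero there, then $x$ is not a base point of $K_X\gr\det G$.
\end{cor}

\begin{proof}
Let $E^*$ be the kernel of $T\gr O_X\to G$. Then $E$ is generated by $T^*$, has rank at least $n+1$, and satisfies $\det E=\det G$. A point of $P$ is a pair $(y,[t])$ with $t\in T$ nonzero and $t(y)=0$. The fiber of $f$ through this point is the zero set of $t$. So the image of $T^*$ in $H^0(X,E)$ is finite at $x$, and Theorem \ref{local} applies.
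\end{proof}

It remains to check that the hypotheses are sharp. For $E=O(1)^{\oplus r}$ on $\PP^n$, the bundle $K_X\gr S^kE\gr\det E$ is a sum of copies of $O(r+k-n-1)$. So the bound in (a) is optimal, and taking $A=O(1)$ shows the same for (b). Ampleness cannot be omitted from Theorem \ref{main}, as the trivial bundles on $\PP^n$ show. Neither can global generation. On an elliptic curve there are stable bundles of degree one and of every rank. They are ample, but $K_X\gr\det E$ has degree one and therefore has a base point.

\end{document}
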